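\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of convergence to diffusion waves\\
for the $p$-system with time-dependent non-smooth damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fujimura and Sobajima recently proved that small perturbations of a weak diffusion wave for the damped $p$-system converge to that wave, with explicit rates, for a class of continuous damping coefficients $b(t)\asymp(1+t)^{-\lambda}$, $0\le\lambda<1$.
We give a shorter proof of their main theorem, under the same hypotheses and with the same rates.
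A change of time variable turns the problem into a relaxation system with an exact nonlinear energy identity.
This identity, one estimate for second derivatives, and the variation of constants formula give the result.
No time-differentiated equation, second profile, or separate finite-time argument is needed.
\end{abstract}

\section{Introduction}

We study the large-time behavior of solutions to
\begin{equation}\label{eq:p}
\left\{
\begin{aligned}
&v_t-u_x=0,\\
&u_t+p(v)_x=-b(t)u, &\qquad& (x,t)\in\mathbb R\times(0,\infty),\\
&(v,u)(x,0)=(v_0,u_0)(x)\to(v_\pm,u_\pm), && x\to\pm\infty.
\end{aligned}
\right.
\end{equation}
The unknowns are the specific volume $v>0$ and the velocity $u$ of a gas in a porous medium.
The pressure $p\in C^\infty((0,\infty))$ is positive with $p'<0$, and the end states $v_+,v_->0$ are distinct.
The strength of the wave is $\delta:=|v_+-v_-|+|u_+-u_-|$.

For constant $b$, Hsiao--Liu~\cite{HL} showed that small perturbations of a weak diffusion wave $(\bar v,\bar u)$, a self-similar solution governed by Darcy's law, converge to it.
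Nishihara~\cite{N} obtained the $L^\infty$ rates $t^{-3/4}$ for $v-\bar v$ and $t^{-5/4}$ for $u-\bar u$.
The coefficient $b(t)=(1+t)^{-\lambda}$, $0\le\lambda<1$, lies in the effective range of Wirth~\cite{Wi}.
It was treated by Li--Li--Mei--Zhang~\cite{LLMZ} and by Cui--Yin--Zhang--Zhu~\cite{CYZZ}, whose rates change form at $\lambda=1/7$; see~\cite{GHJW} for an asymptotic expansion.
Crin-Barat--Shou--Zhu~\cite{CSZhu} study general systems with smooth time-dependent damping near a constant state.

Fujimura--Sobajima~\cite{FS} removed the differentiability of $b$ and reduced the loss at $\lambda=1/7$ to a factor $(\log t)^{1/2}$.
They work in the following class.

\begin{definition}[\cite{FS}]
We write $b\in\mathcal D$ if $b\in C([0,\infty))$ and, for some $0\le\lambda<1$,
\[
b(t)\asymp(1+t)^{-\lambda},\qquad |g'(t)|\lesssim(1+t)^{\lambda-1}\qquad(t\ge0),
\]
where $g(t):=e^{B(t)}\int_t^\infty e^{-B(r)}\,dr$ and $B(t):=\int_0^tb(r)\,dr$.
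\end{definition}

The function $g$ solves $1+g'=bg$, so that for any function $y$
\begin{equation}\label{eq:g}
g(y_t+by)=(gy)_t+y.
\end{equation}
This device goes back to Lin--Nishihara--Zhai~\cite{LNZ}.
Its use for non-smooth $b$ is due to Sobajima (see the references in~\cite{FS}).

The proof in~\cite{FS} introduces a second auxiliary function and a second diffusion wave, and compares the two waves.
These are used to differentiate the equation in time and to obtain the exponent $1/2$ of the logarithm.
Ten weighted energy estimates are then derived for large times, and an initial time interval is treated separately.

Our purpose is to prove the same main theorem with two energy estimates, both valid from $t=0$.
We rely on three observations.
\begin{enumerate}
\item In the time variable $s$ with $ds=g\,dt$, the coefficient $b$ disappears, and only a relaxation time $\tau=g^2$ remains.
\item A primitive $M$ of $v+gv_t-\bar v$ solves an equation without a source term.
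This leads to the exact identity \eqref{eq:identity}, which gives the lowest-order estimate, with the correct logarithm, without linearizing $p$.
\item After that, only the second derivatives require an energy estimate.
All other bounds, including the faster decay of the velocity, come from interpolation and the ordinary differential equation $\tau y_s+y=\Psi$.
\end{enumerate}

Several ingredients are borrowed.
The profiles and the quantity $v+gv_t$ are those of~\cite{FS}, and our first functional is a nonlinear variant of the auxiliary energy used there.
It contains the relative potential energy, familiar from Lattanzio--Tzavaras~\cite{LT}.
Rescaling by the diffusion time is standard for damped wave equations; see Wakasugi~\cite{Wa}.
A time-weighted energy with a cross term, followed by direct integration of the damped equation, is the scheme used by Crin-Barat--Shou--Zuazua~\cite{CSZ} for constant damping near a constant state.
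What we add is the identity \eqref{eq:identity} and the resulting reduction of the proof.
The only substantial results we quote are local existence and the existence of the self-similar profile.

Section~\ref{sec:2} reformulates the problem and states the results.
Section~\ref{sec:3} collects elementary facts about $\tau$ and the profile.
Section~\ref{sec:4} contains the two energy estimates and concludes the proof.

\section{Reformulations and results}\label{sec:2}

We fix $b\in\mathcal D$, $p$, $v_-$, and a function $m_0\in C_c^\infty(\mathbb R)$ with integral $1$, and we assume $\delta\le v_-/4$.
The constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, depend only on these four objects.
We denote the norm and inner product of $L^2(\mathbb R)$ by $\|\cdot\|$ and $(\cdot,\cdot)$, and often use
\begin{equation}\label{eq:interp}
\|y\|_{L^\infty}^2\le\|y\|\|y_x\|,\qquad \|y_x\|^2\le\|y\|\|y_{xx}\|.
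\end{equation}

\subsection{Reformulations}

We first recall the setting of~\cite{FS}.
By van Duyn--Peletier~\cite{DP}, the problem
\begin{equation}\label{eq:phi}
(p(\phi))''=\tfrac12\xi\phi',\qquad\phi(\pm\infty)=v_\pm
\end{equation}
has a unique solution $\phi(\xi)$, which is smooth and monotone.
Let $G(t):=\int_0^tg(r)\,dr$.
For a shift $x_0\in\mathbb R$, define the diffusion wave and the correction functions by
\[
\begin{aligned}
\bar v&:=\phi\Bigl(\frac{x+x_0}{\sqrt{1+G(t)}}\Bigr),&\qquad \bar u&:=-g\,p(\bar v)_x,\\
\hat u&:=e^{-B(t)}\Bigl(u_-+(u_+-u_-)\int_{-\infty}^xm_0(y)\,dy\Bigr),& \hat v&:=-g\,\hat u_x.
\end{aligned}
\]
In~\cite{FS} the shift is chosen so that the perturbation has zero mass; its value plays no role below.
By \eqref{eq:phi} and \eqref{eq:g}, we have $\bar v_t=\bar u_x$, $(g\hat u)_t=-\hat u$ and $\hat v_t=\hat u_x$.
Hence
\begin{equation}\label{eq:vu}
(v,u):=(\bar v+\hat v+V_x,\ \bar u+\hat u+V_t)
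\end{equation}
solves the equations in \eqref{eq:p} whenever
\begin{equation}\label{eq:V}
\left\{
\begin{aligned}
&V_{tt}+bV_t+\bigl(p(\bar v+\hat v+V_x)-p(\bar v)\bigr)_x=g^{-1}\bigl(g^2p(\bar v)_x\bigr)_t,\\
&(V,V_t)|_{t=0}=(V_0,V_1)\in H^3\times H^2.
\end{aligned}
\right.
\end{equation}
This is the perturbation problem of~\cite{FS}.
We put
\[
N:=\|V_0\|_{H^3}+\|V_1\|_{H^2}+\delta,\qquad X(I):=\bigcap_{i=0}^2C^i(I;H^{3-i}).
\]

We use the classical local theory (\cite{K}, \cite[Theorem III]{HKM}) in the following form.
If $v>0$ at $t=0$, then \eqref{eq:V} has a unique maximal solution $V\in X([0,T_*))$ with $v>0$.
If $T_*<\infty$, then $\|V\|_{H^3}+\|V_t\|_{H^2}+\|1/v\|_{L^\infty}$ is unbounded on $[0,T_*)$.
Continuity of $b$ suffices for this, since $b$ and $g'$ occur only in lower-order terms.

We now change variables.
With a constant $s_0\ge1$ fixed in Lemma~\ref{lem:tau}, let
\[
s:=s_0+G(t),\qquad \tau:=g(t)^2,\qquad \partial_s=g^{-1}\partial_t.
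\]
Functions of $t$ are also regarded as functions of $s$.
Put
\[
w:=v-\bar v,\qquad z:=\frac{u-\bar u}{g},\qquad q:=p(v)-p(\bar v).
\]
By \eqref{eq:g}, the momentum equation reads $(gu)_t+u+gp(v)_x=0$.
Dividing by $g$ and inserting $u/g=z-p(\bar v)_x$, we obtain
\begin{equation}\label{eq:wz}
w_s=z_x,\qquad(\tau z)_s+z+q_x=f,\qquad f:=\bigl(\tau p(\bar v)_x\bigr)_s.
\end{equation}
Finally, define
\[
M:=V+g(u-\hat u)=V+g(V_t+\bar u).
\]
Then $M_t=(u-\bar u-\hat u)-(u+gp(v)_x)+\hat u=-gq_x$.
Since $\hat v+g\hat u_x=0$, we also have $M_x=w+gv_t$.
That is,
\begin{equation}\label{eq:M}
M_s=-q_x,\qquad M_x=w+\tau v_s.
\end{equation}
For $V\in X(I)$, the functions $M$ and $w$ belong to $C(H^2)\cap C^1(H^1)$, while $z\in C^1(L^\infty)$ and $z_x\in C(H^1)\cap C^1(L^2)$.
At $t=0$,
\begin{equation}\label{eq:data}
\|M\|+\|w\|_{H^2}+\|z_x\|_{H^1}\lesssim N,\qquad\|z\|_{L^\infty}\lesssim N+|u_-|.
\end{equation}

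\subsection{Results}

The rates involve the nondecreasing function
\[
Q=Q_\lambda(t):=
\begin{cases}
1,&0\le\lambda<1/7,\\
(\log(2+t))^{1/2},&\lambda=1/7,\\
(1+t)^{(7\lambda-1)/4},&1/7<\lambda<1.
\end{cases}
\]

\begin{proposition}[A priori estimate]\label{prop}
There is $\varepsilon\in(0,v_-/4]$ with the following property.
Suppose that $\delta\le\varepsilon$, and that a solution $V\in X([0,T])$ of \eqref{eq:V} satisfies
\begin{equation}\label{eq:A}
A:=\|w\|_{L^\infty}+s^{1/2}\|w_x\|_{L^\infty}+s\|z_x\|_{L^\infty}\le\varepsilon
\end{equation}
for $0\le t\le T$.
Then, on this interval and with constants independent of $T$,
\begin{align}
\|M\|+s\|w_x\|+s^{3/2}\|w_{xx}\|+s^{3/2}\tau^{1/2}\|z_{xx}\|&\lesssim NQ,\label{eq:est1}\\
s^{1/2}\|w\|+sg^{-1}\|V_t\|+s^{3/2}\|z_x\|&\lesssim NQ,\label{eq:est2}\\
s^{5/4}\|z\|_{L^\infty}&\lesssim(N+|u_-|)Q.\label{eq:est3}
\end{align}
\end{proposition}

The proposition yields the main theorem of~\cite{FS} (Theorem~2.4 there), together with the global existence on which that theorem rests.

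\begin{theorem}[Main theorem]\label{thm}
Let $b\in\mathcal D$ and $(V_0,V_1)\in H^3\times H^2$.
If $N$ is small enough, then \eqref{eq:V} has a unique solution $V\in X([0,\infty))$.
The pair \eqref{eq:vu} is a global solution of \eqref{eq:p}, with initial data given by \eqref{eq:vu} at $t=0$, and for all $t\ge0$
\[
\begin{aligned}
\|v-\bar v\|_{L^2}&\lesssim N(1+G)^{-1/2}Q_\lambda,\\
\|u-\bar u-\hat u\|_{L^2}&\lesssim Ng(1+G)^{-1}Q_\lambda,\\
\|v-\bar v\|_{L^\infty}&\lesssim N(1+G)^{-3/4}Q_\lambda,\\
\|u-\bar u\|_{L^\infty}&\lesssim(N+|u_-|)\,g(1+G)^{-5/4}Q_\lambda.
\end{aligned}
\]
In particular, the $L^\infty$ norms are at most of the following orders as $t\to\infty$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
&\|v-\bar v\|_{L^\infty}&\|u-\bar u\|_{L^\infty}\\ \hline
0\le\lambda<1/7&(1+t)^{-3(1+\lambda)/4}&(1+t)^{-(5+\lambda)/4}\\
\lambda=1/7&(1+t)^{-6/7}(\log(2+t))^{1/2}&(1+t)^{-9/7}(\log(2+t))^{1/2}\\
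1/7<\lambda<1&(1+t)^{-(1-\lambda)}&(1+t)^{-3(1-\lambda)/2}
\end{array}
\]
\end{theorem}

\begin{remark}
On the way to their main theorem, the authors of~\cite{FS} also obtain $\|V_{xxt}\|=O(gG^{-2}Q_\lambda)$, whereas \eqref{eq:est1} gives $O(G^{-3/2}Q_\lambda)$.
The sharper bound is not part of the main theorem, and we neither use nor reprove it.
\end{remark}

\section{Auxiliary functions and asymptotic profiles}\label{sec:3}

\subsection{Auxiliary functions}

The function $bg=1+g'$ is continuous and positive, and it tends to $1$.
Hence $\beta:=\inf_{t\ge0}bg\in(0,1]$, and
\begin{equation}\label{eq:orders}
g\asymp(1+t)^\lambda,\qquad\tau\asymp(1+t)^{2\lambda},\qquad1+G\asymp(1+t)^{1+\lambda}.
\end{equation}

\begin{lemma}\label{lem:tau}
One can choose $s_0\ge1$, depending only on $b$, so that for all $s\ge s_0$
\begin{gather}
\tau\le\frac{\beta s}{12},\qquad 2+\tau_s\ge2\beta,\qquad|\tau_s|\lesssim\frac\tau s,\qquad\int_{s_0}^\infty\frac{\tau(r)}{r^2}\,dr<\infty,\label{eq:tau}\\
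1+\int_{s_0}^s\frac{\tau(r)^2}{r^{3/2}}\,dr\lesssim Q^2,\qquad\tau s^{-1/4}\lesssim Q\lesssim\tau^{1/4}s^{1/2}.\label{eq:Q}
\end{gather}
\end{lemma}

\begin{proof}
Since $g^2/G\to0$, the first inequality holds for all $t\ge0$ if $s_0$ is large.
Fix such an $s_0$; then $s\asymp1+G$.
The next two inequalities follow from $\tau_s=2g'$ and $\tau/s\asymp(1+t)^{\lambda-1}$.
For the rest, \eqref{eq:orders} and $ds=g\,dt$ give
\[
\begin{aligned}
\tau s^{-2}\,ds&\asymp(1+t)^{\lambda-2}\,dt,&\qquad\tau^2s^{-3/2}\,ds&\asymp(1+t)^{(7\lambda-3)/2}\,dt,\\
\tau s^{-1/4}&\asymp(1+t)^{(7\lambda-1)/4},&\tau^{1/4}s^{1/2}&\asymp(1+t)^{\lambda+1/2},
\end{aligned}
\]
and $(7\lambda-1)/4<\lambda+1/2$ because $\lambda<1$.
\end{proof}

The next lemma replaces the energy estimates for time derivatives.

\begin{lemma}\label{lem:ode}
Let $Y$ be a Banach space and $0\le\alpha\le6$.
If $y\in C^1([s_0,s_1];Y)$ solves $\tau y_s+y=\Psi$, then for $s_0\le s\le s_1$
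\[
s^\alpha\|y(s)\|_Y\le s_0^\alpha\|y(s_0)\|_Y+2\sup_{s_0\le r\le s}r^\alpha\|\Psi(r)\|_Y.
\]
\end{lemma}

\begin{proof}
We have $(s^\alpha y)_s+\kappa s^\alpha y=s^\alpha\Psi/\tau$, where $\kappa:=1/\tau-\alpha/s\ge1/(2\tau)$ by \eqref{eq:tau}.
The right side has norm at most $2\kappa s^\alpha\|\Psi\|_Y$.
Apply the variation of constants formula and $\int_{s_0}^s\kappa(r)\exp(-\int_r^s\kappa)\,dr\le1$.
\end{proof}

\subsection{Asymptotic profiles}

\begin{lemma}\label{lem:profile}
For $k=0,1,2$ we have
\[
\begin{aligned}
|\partial_x^{k+1}\bar v|&\lesssim\delta s^{-(k+1)/2},&\qquad|\bar v_s|&\lesssim\delta s^{-1},\\
\|\partial_x^k\bar v_s\|&\lesssim\delta s^{-3/4-k/2},&\|\partial_x^kf\|&\lesssim\delta\tau s^{-5/4-k/2}.
\end{aligned}
\]
\end{lemma}

\begin{proof}
We argue as in~\cite{HL}.
By \eqref{eq:phi}, $\psi:=(p(\phi))'$ solves $\psi'=\xi\psi/(2p'(\phi))$, and $-p'(\phi)\asymp1$.
Thus $\psi$ has a fixed sign and $|\psi(0)|e^{-C\xi^2}\le|\psi(\xi)|\le|\psi(0)|e^{-c\xi^2}$.
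As $\int\psi\,d\xi=p(v_+)-p(v_-)$, we get $|\psi(0)|\lesssim\delta$.
Differentiating the equation for $\psi$, we find that $\phi'$, $\psi$ and their first three derivatives are $O(\delta e^{-c\xi^2})$, with a smaller $c$.
With $\sigma:=1+G\asymp s$ and $\xi=(x+x_0)/\sqrt\sigma$,
\[
\bar v_s=-\frac{\xi\phi'(\xi)}{2\sigma},\qquad
f=\frac{\tau_s}{\sigma^{1/2}}\,\psi(\xi)-\frac{\tau}{2\sigma^{3/2}}\bigl(\psi(\xi)+\xi\psi'(\xi)\bigr).
\]
Each $x$-derivative contributes a factor $\sigma^{-1/2}$, and the $L^2$ norm a factor $\sigma^{1/4}$.
The claims follow, since $|\tau_s|\lesssim\tau/s$.
\end{proof}

\section{Energy estimates}\label{sec:4}

Until the end of the proof of Proposition~\ref{prop}, we assume $\delta\le\varepsilon\le v_-/4$ and \eqref{eq:A}.
Then $v$ and $\bar v$ take values in $[v_-/2,3v_-/2]$, where $-p'\asymp1$.
No constant below depends on $\varepsilon$ or $T$.

\subsection{Energy estimate for $M$}

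\begin{lemma}\label{lem:low}
We have $\displaystyle\|M(s)\|^2+\int_{s_0}^s\|w(r)\|^2\,dr\lesssim N^2Q^2$.
\end{lemma}

\begin{proof}
Put
\[
\Pi:=\int_{\bar v}^v\bigl(p(\bar v)-p(\eta)\bigr)\,d\eta\asymp w^2,\qquad E_0:=\frac12\|M\|^2+\tau\int\Pi\,dx.
\]
The chain rule gives $\Pi_s=-qv_s+p(\bar v)_sw$, and \eqref{eq:M} gives
\[
\frac12\frac d{ds}\|M\|^2=(q,M_x)=(q,w)+\tau(q,v_s).
\]
The terms containing $v_s$ cancel, and we arrive at the identity
\begin{equation}\label{eq:identity}
\frac{dE_0}{ds}=(q,w)+\tau_s\int\Pi\,dx+\tau\bigl(p(\bar v)_s,w\bigr).
\end{equation}
Here $(q,w)\le-c\|w\|^2$.
By \eqref{eq:tau} and Lemma~\ref{lem:profile}, the other two terms are at most $C\|w\|(\tau s^{-1}\|w\|+\delta\tau s^{-3/4})$.
Young's inequality and $\tau\|w\|^2\lesssim E_0$ yield
\[
\frac{dE_0}{ds}+\frac c2\|w\|^2\le C\tau s^{-2}E_0+C\delta^2\tau^2s^{-3/2}.
\]
Since $\tau s^{-2}$ is integrable, the lemma follows from Gronwall's inequality, \eqref{eq:data} and \eqref{eq:Q}.
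\end{proof}

\subsection{Energy estimate for the second derivatives}

\begin{lemma}\label{lem:high}
If $\varepsilon$ is small enough, then
\[
s^2\|w_x\|^2+s^3\bigl(\|w_{xx}\|^2+\tau\|z_{xx}\|^2\bigr)\lesssim N^2Q^2.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the remainder.}
Let $a:=-p'(v)\asymp1$, and write $[\chi]:=\chi(v)-\chi(\bar v)$ for a smooth function $\chi$.
Then $q_{xx}=-aw_{xx}+R$, where
\[
\begin{aligned}
R&=[p']\bar v_{xx}+[p'']\bar v_x^2+p''(v)(v_x+\bar v_x)w_x,\\
R_x&=\bigl([p']\bar v_{xx}+[p'']\bar v_x^2\bigr)_x+p'''(v)v_x(v_x+\bar v_x)w_x+2p''(v)(\bar v_{xx}w_x+v_xw_{xx}).
\end{aligned}
\]
By \eqref{eq:A} and Lemma~\ref{lem:profile}, we have $|v_x|\lesssim\varepsilon s^{-1/2}$ and $|\partial_x^k\bar v|\lesssim\varepsilon s^{-k/2}$ for $k=1,2,3$.
Moreover, $|[\chi]|\lesssim|w|$ and $|[\chi]_x|\lesssim|w_x|+s^{-1/2}|w|$.
Therefore
\[
s|R|+s^{3/2}|R_x|\lesssim\varepsilon\bigl(|w|+s^{1/2}|w_x|+s|w_{xx}|\bigr),
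\]
and \eqref{eq:interp} gives
\begin{equation}\label{eq:R}
s\|R\|+s^{3/2}\|R_x\|\lesssim\varepsilon\bigl(\|w\|+s\|w_{xx}\|\bigr).
\end{equation}
Since $v_s=\bar v_s+z_x$, we also have $|a_s|\lesssim\varepsilon/s$.

\emph{Step 2: two identities.}
Put $F:=f_x-R$.
Differentiating \eqref{eq:wz} twice in $x$, we get
\begin{equation}\label{eq:xx}
(w_{xx})_s=(z_{xx})_x,\qquad(\tau z_{xx})_s+z_{xx}=(aw_{xx}+F)_x
\end{equation}
in $C(H^{-1})$.
Define
\[
K:=\frac12\|w_x\|^2+\tau(w_x,z_{xx}),\qquad E:=\int\bigl(aw_{xx}^2+\tau z_{xx}^2\bigr)\,dx.
\]
Pairing the second equation with $w_x\in H^1$, and using $w_{xs}=z_{xx}$, we obtain
\[
\frac{dK}{ds}=-\int aw_{xx}^2\,dx+\tau\|z_{xx}\|^2-(F,w_{xx}).
\]
Multiplying the two equations by $2aw_{xx}$ and $2z_{xx}$, respectively, we obtain
\[
\frac{dE}{ds}=-(2+\tau_s)\|z_{xx}\|^2+\int a_sw_{xx}^2\,dx+2(F_x,z_{xx}).
\]
This last computation is justified as usual by convolving \eqref{eq:xx} in $x$ with a mollifier $\rho$.
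Indeed, by Friedrichs' lemma the commutator $(\rho*(aw_{xx})-a\,\rho*w_{xx})_x$ has $L^2$ norm at most $C\|a_x\|_{L^\infty}\|w_{xx}\|$, and it tends to $0$ in $L^2$.

\emph{Step 3: the weighted functional.}
Let $L:=s^2K+\frac16s^3E$.
Since $\tau\le s/12$,
\[
\tau|(w_x,z_{xx})|\le\frac14\|w_x\|^2+\frac{s\tau}{12}\|z_{xx}\|^2.
\]
It follows that
\begin{equation}\label{eq:L}
L\ge\frac14s^2\|w_x\|^2+\frac1{12}s^3E,\qquad
2sK\le\frac32s\|w_x\|^2+\frac16s^2\tau\|z_{xx}\|^2.
\end{equation}
Combining the second inequality with Step~2 and $2+\tau_s\ge2\beta$, we find
\[
\begin{aligned}
\frac{dL}{ds}\le{}&-\frac{s^2}2\int aw_{xx}^2\,dx-\Bigl(\frac{\beta s}3-\frac{5\tau}3\Bigr)s^2\|z_{xx}\|^2+\frac32s\|w_x\|^2\\
&+\frac{s^3}6\int a_sw_{xx}^2\,dx-s^2(F,w_{xx})+\frac{s^3}3(F_x,z_{xx}).
\end{aligned}
\]
Put $\Lambda:=s\|w_{xx}\|+s^{3/2}\|z_{xx}\|$.
As $\tau\le\beta s/12$, the first two terms sum to at most $-c\Lambda^2$.
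The third is at most $\frac32\|w\|\Lambda$ by \eqref{eq:interp}, and the fourth is at most $C\varepsilon\Lambda^2$.
The last two are at most $\Lambda(s\|F\|+s^{3/2}\|F_x\|)$.
By \eqref{eq:R} and Lemma~\ref{lem:profile}, we conclude that
\[
\frac{dL}{ds}+c\Lambda^2\le C\Lambda\bigl(\varepsilon\Lambda+\|w\|+\delta\tau s^{-3/4}\bigr).
\]
Fix $\varepsilon$ with $C\varepsilon\le c/2$.
Then Young's inequality gives
\[
\frac{dL}{ds}\le C\bigl(\|w\|^2+\delta^2\tau^2s^{-3/2}\bigr).
\]
Integrating and using \eqref{eq:data}, \eqref{eq:Q} and Lemma~\ref{lem:low}, we get $L\lesssim N^2Q^2$.
The lemma follows from \eqref{eq:L}.
\end{proof}

\subsection{Remaining estimates and conclusion}

\begin{proof}[Proof of Proposition~\ref{prop}]
Lemmas~\ref{lem:low} and~\ref{lem:high} give \eqref{eq:est1}.
We obtain the other bounds from Lemma~\ref{lem:ode} and \eqref{eq:data}.
In doing so we use that $Q$ and $\tau Q$ are comparable to positive nondecreasing functions, that $\tau\le s$, and that $\tau s^{-1/4}\lesssim Q$.

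By \eqref{eq:M}, \eqref{eq:est1} and Lemma~\ref{lem:profile},
\[
\|M_{xx}\|=\|w_x+\tau z_{xx}+\tau\bar v_{xs}\|\lesssim Ns^{-1}Q.
\]
Hence $\|M_x\|\lesssim Ns^{-1/2}Q$ by \eqref{eq:interp}.
The second equation in \eqref{eq:M} can be written as
\[
\tau w_s+w=M_x-\tau\bar v_s,
\]
and its right side has $L^2$ norm at most $CNs^{-1/2}Q$.
Lemma~\ref{lem:ode} with $\alpha=1/2$ gives $\|w\|\lesssim Ns^{-1/2}Q$.

Next let $\Phi:=f-q_x$.
We have $\|q_x\|\lesssim\|w_x\|+s^{-1/2}\|w\|$ and, by \eqref{eq:R}, $\|q_{xx}\|\lesssim\|w_{xx}\|+s^{-1}\|w\|$.
With Lemma~\ref{lem:profile} and \eqref{eq:interp}, this shows that
\[
s\|\Phi\|+s^{5/4}\|\Phi\|_{L^\infty}+s^{3/2}\|\Phi_x\|\lesssim NQ.
\]
By \eqref{eq:wz}, $y=\tau z$ solves $\tau y_s+y=\tau\Phi$.
So does $y=gV_t=\tau z-g\hat u$, because $(g\hat u)_t=-\hat u$.
Apply Lemma~\ref{lem:ode} to $gV_t$ in $L^2$ with $\alpha=1$, to $\tau z$ in $L^\infty$ with $\alpha=5/4$, and to $\tau z_x$ in $L^2$ with $\alpha=3/2$.
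Dividing the results by $\tau$, we obtain \eqref{eq:est2} and \eqref{eq:est3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $\varepsilon$ be as in Proposition~\ref{prop}.
By \eqref{eq:data}, $A\lesssim N$ at $t=0$.
So for small $N$ we have $\delta\le\varepsilon$, and initially $A<\varepsilon$ and $v>0$.
Let $V\in X([0,T_*))$ be the maximal solution.
The function $A$ is continuous on $[0,T_*)$.
On any interval $[0,T]$ where $A\le\varepsilon$, the estimates \eqref{eq:est1} and \eqref{eq:est2}, together with \eqref{eq:interp}, give
\begin{equation}\label{eq:sup}
\|w\|_{L^\infty}+s^{1/2}\|w_x\|_{L^\infty}\lesssim Ns^{-3/4}Q,\qquad
s\|z_x\|_{L^\infty}\lesssim N\tau^{-1/4}s^{-1/2}Q.
\end{equation}
Since $Q\lesssim\tau^{1/4}s^{1/2}\le s^{3/4}$, we get $A\le CN$ there.
If $CN<\varepsilon$, then by continuity $A<\varepsilon$ on all of $[0,T_*)$, and \eqref{eq:est1}--\eqref{eq:est3} hold on that interval.

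Now $v\ge v_-/2$, and
\[
V=M-g(V_t+\bar u),\qquad V_x=w-\hat v,\qquad V_{xt}=gz_x-\hat u_x.
\]
Thus $\|V\|_{H^3}+\|V_t\|_{H^2}+\|1/v\|_{L^\infty}$ stays bounded on bounded time intervals, and so $T_*=\infty$.
Finally, $v-\bar v=w$, $u-\bar u-\hat u=V_t$, $u-\bar u=gz$ and $s\asymp1+G$.
The four estimates of the theorem are therefore contained in \eqref{eq:est2}, \eqref{eq:est3} and \eqref{eq:sup}, and the table follows from \eqref{eq:orders}.
\end{proof}

\end{document}
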